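# A short proof of the Bufetov–Korotkikh formula for q-moments of coloured height functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bufetov and Korotkikh expressed the joint $q$-moments of the height functions of the stochastic coloured six-vertex model as contour integrals. We give a short proof of their theorem and of its higher spin version. We send $k$ auxiliary lines through a configuration and average one explicit function of the colours they carry out. This average is a martingale, it is explicit for a monotone colouring, and its contour integral is the desired product of $q$-heights for each individual configuration. The only external inputs are the Yang–Baxter and unitarity relations for the fundamental $R$-matrix. The proof also gives a formula for arbitrary boundary colourings.

## 1. Introduction

**Previous results.** Integral formulas for $q$-moments of uncoloured stochastic vertex models were found in [BCG, CP, BP]. For the coloured model, Borodin and Wheeler [BW2] computed certain linear combinations of $q$-moments along one row, with homogeneous columns. They used Cauchy identities and the spectral theory of [BW1].

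Bufetov and Korotkikh [BK, Theorems 6.1 and 8.1] computed the joint $q$-moments themselves, along any up-left path and with inhomogeneous parameters. Korotkikh [Ko] adapted their method to the $q$-Hahn model. Duality gives related formulas for the multi-species $q$-TAZRP [Ku] and, at $q=0$, for the multi-type TASEP with general initial data [BB]. I know of no proof of the full theorems other than the one in [BK].

That proof is an induction on the domain. The inductive step uses a local relation for height functions (Propositions 5.1 and 5.3 of [BK]), self-adjointness of the Demazure–Lusztig operators (Proposition 4.1), and a summation identity for them (Lemma 6.1.1). The base case (Proposition 4.2) is a second induction with two cases, each needing its own residue lemma. One of these has to control the poles at $w_b=qw_a$.

**What is new.** We prove both theorems without any of these ingredients. The main new statement is an inversion formula (Theorem 5). For an explicit partition function $F_{\mathbf c}$ and **every fixed colouring** $\eta$,

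$$
\prod_{a}q^{h_{c_a}(f_a;\eta)}=\oint\!\cdots\!\oint\prod_{a<b}\frac{w_b-w_a}{w_b-qw_a}\,F_{\mathbf c}(\mathbf w\mid z,\eta)\prod_a\Delta_{f_a}(w_a\mid z)\frac{dw_a}{2\pi \mathrm i\,w_a}.
$$

Its proof compares two functions of one variable at finitely many points. It involves no Hecke operators and meets no pole $w_b=qw_a$. Since $F_{\mathbf c}$ is a martingale, taking expectations gives the $q$-moments for any boundary colouring (Corollary 6). Monotonicity, which is assumed throughout [BK], is needed only to evaluate $F_{\mathbf c}$ on the boundary.

**Borrowed ideas.** Viewing the model as a sequence of crossings follows [Bu, Ga]. The function $F_{\mathbf c}$ is a relative of the nonsymmetric spin Hall–Littlewood functions, and the freezing and exchange arguments of Section 5 are of the kind used for them in [BW1]. Lemma 4(c) is a recursion in the style of Korepin [Kr]. Section 6 uses fusion [KRS, CP] and analytic continuation, as [BK] does, but we prove the fusion statement we need.

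## 2. Statements

Fix $q\in(0,1)$. As in [BK], probabilities may be complex, and all expectations are finite sums. We write $[\,\cdot\,]$ for an indicator and $\sigma_i$ for the transposition of the entries $i$ and $i+1$.

### The model

A *state* $(z,\eta)$ consists of $n$ sites with nonzero rapidities $z_1,\dots,z_n$ and colours $\eta_1,\dots,\eta_n\in\mathbb Z_{\ge0}\cup\{\infty\}$. We require $z_i\ne qz_j$ for all $i,j$. Equal rapidities are allowed.

A *crossing at $i$* swaps $z_i$ and $z_{i+1}$. It also swaps $\eta_i$ and $\eta_{i+1}$ with probability

$$
q^{[\eta_i>\eta_{i+1}]}\,\theta(z_i,z_{i+1}),\qquad \theta(x,y)=\frac{y-x}{y-qx}, \tag{1}
$$

and otherwise leaves the colours in place. For integers $c\geq0$ and $0\le f\le n$, put

$$
h_c(f;\eta)=\#\{i\le f:\eta_i>c\},\qquad d_x(w)=\frac{1-qxw}{1-xw},\qquad \Delta_f(w\mid z)=\prod_{i\le f}d_{z_i}(w).
$$

This contains the model on a skew domain $P-Q$ of [BK]. List the edges cut by an up-left path, starting from its lower right end, and record their rapidities and colours. This gives a state. Moving the path across one vertex replaces a consecutive pair (column, row) by (row, column), and the colours are swapped exactly when both go straight. So (1) is the table of weights [BK, (2.1)], and passing from $Q$ to $P$ is a sequence of crossings.

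If the path reaches the point $(\alpha,\beta)$ after $f$ steps, then

$$
h_c(f;\eta)=h^{(\alpha,\beta)}_{>c},\qquad \Delta_f(w\mid z)=\prod_{i<\beta}d_{x_i}(w)\prod_{j>\alpha}d_{y_j}(w),
$$

where $x_i$ and $y_j$ are the row and column rapidities.

### Integrals

Let $\Gamma_a$ be the positively oriented boundary of a compact set $D_a$ bounded by finitely many piecewise smooth curves. Call $\Gamma_1,\dots,\Gamma_k$ *admissible* for $z$ if:

* **(C1)** each $D_a$ contains $0$ and all $1/z_i$ in its interior, and contains no $1/(qz_i)$;
* **(C2)** $q\Gamma_a\cap D_b=\varnothing$ for $a<b$.

The contours of [BK] consist of small circles around the points $1/z_i$ and the circle $|w|=q^{2a}\varepsilon$. They are admissible. So are fully $q$-nested contours satisfying (C1). Write

$$
\langle G\rangle=\oint_{\Gamma_1}\!\!\cdots\oint_{\Gamma_k}\prod_{a<b}\frac{w_b-w_a}{w_b-qw_a}\;G(\mathbf w)\prod_{a=1}^k\frac{dw_a}{2\pi\mathrm i\,w_a}.
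$$

The Demazure–Lusztig operators on functions of $\mathbf w=(w_1,\dots,w_k)$ are

$$
T_i=q+\frac{w_{i+1}-qw_i}{w_{i+1}-w_i}(\sigma_i-1).
$$

For a reduced word $\pi=\sigma_{i_1}\cdots\sigma_{i_{\ell(\pi)}}$, put $T_\pi=T_{i_1}\cdots T_{i_{\ell(\pi)}}$.

**Theorem 1** ([BK, Theorem 6.1]). *Let $(\zeta,\xi)$ be a state with $\xi_1\le\dots\le\xi_n$, and put $l(c)=\#\{i:\xi_i\le c\}$. Let $(z,\eta)$ be obtained from it by any fixed sequence of crossings. For $n\ge f_1\ge\dots\ge f_k\ge0$, $\;0\le c_1\le\dots\le c_k$, $\;\pi\in S_k$ and admissible contours,*

$$
\mathbb E\prod_{a=1}^kq^{h_{c_a}(f_{\pi(a)};\eta)}
=q^{\binom k2-\ell(\pi)}\Big\langle T_\pi\Big(\prod_a\Delta_{l(c_a)}(w_a\mid\zeta)^{-1}\Big)\prod_a\Delta_{f_a}(w_a\mid z)\Big\rangle. \tag{2}
$$

On a skew domain, the condition on the $f_a$ means $\alpha_1\le\dots\le\alpha_k$ and $\beta_1\ge\dots\ge\beta_k$. (The arXiv statement of [BK, Theorem 6.1] misprints the order of the $\alpha_a$. The order here is the one used in its proof and in [BK, Theorem 8.1].)

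### The higher spin model

In the quadrant, row $i$ has rapidity $u_i$, and column $j$ has rapidity $y_j$ and spin parameter $s_j$. All are nonzero, and $u_i\neq qu_{i'}$. A horizontal edge carries one colour, with $0$ meaning empty. A vertical edge carries a multiset of positive colours. Nothing enters from below. The rows enter with weakly increasing positive colours, and $l(c)$ of them have colour $\le c$.

Consider a vertex with $s=s_j$ and $\lambda=u_i/y_j$. Suppose that colour $A$ enters from the left and that $m_c$ paths of colour $>c$ enter from below. The colour $B$ leaving to the right has the law

$$
\mathbb P(B>c)=\frac{s\lambda\,(q^{m_c}-1)+q^{m_c}(s^2-s\lambda)\,[A>c]}{1-s\lambda},\qquad c\ge0. \tag{3}
$$

The remaining paths leave upwards. Taking differences in $c$ gives the six weights of [BK, (1.1)]. For positive half-integers $\alpha,\beta$, the height $h^{(\alpha,\beta)}_{>c}$ counts the paths of colour $>c$ passing directly below $(\alpha,\beta)$.

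**Theorem 2** ([BK, Theorems 1.1 and 8.1]). *Let $\alpha_1\le\dots\le\alpha_k$ and $\beta_1\ge\dots\ge\beta_k$ be positive half-integers, let $0\le c_1\le\dots\le c_k$, and let $\pi\in S_k$. Fix integers $M>\alpha_k$ and $N\ge\max(\beta_1,l(c_k))$. Take contours admissible for $u=(u_1,\dots,u_N)$ such that no $D_a$ contains a point $s_j/y_j$ with $j\le M$. Then*

$$
\mathbb E\prod_{a=1}^kq^{h^{(\alpha_{\pi(a)},\beta_{\pi(a)})}_{>c_a}}
=q^{\binom k2-\ell(\pi)}\Big\langle T_\pi\Big(\prod_a\Delta_{l(c_a)}(w_a\mid u)^{-1}\Big)\prod_a\Big(\prod_{i<\beta_a}d_{u_i}(w_a)\prod_{j<\alpha_a}g_j(w_a)\Big)\Big\rangle, \tag{4}
$$

*where*

$$
g_j(w)=\frac{s_j(s_jw-y_j^{-1})}{w-s_jy_j^{-1}}=\frac{1-s_jy_jw}{1-s_j^{-1}y_jw}.
$$

## 3. Probes

We use two classical identities for the weights (1); see [Ji] and [BW1, Section 2.1]. Each is a finite check on at most three sites.

* *Unitarity:* two successive crossings at $i$ have the identity transition matrix.
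* *Yang–Baxter equation:* the sequences of crossings $(i,i+1,i)$ and $(i+1,i,i+1)$ have the same transition matrix.

**Lemma 3.** *The transition matrix of a sequence of crossings depends only on the initial and final sequences of rapidities.*

*Proof.* Crossings at $i$ and $j$ commute when $|i-j|\ge2$. Together with the two identities, these are the defining relations of $S_n$. So the matrix depends only on the initial rapidities and on the permutation performed.

Two permutations giving the same final rapidities differ by transpositions of equal rapidities. To perform such a transposition, bring the two entries together, cross them, and retrace the earlier crossings. The middle crossing does nothing, since $\theta(x,x)=0$. The others cancel by unitarity. ∎

Fix a state $(z,\eta)$ and generic $w_1,\dots,w_k$, and put $v_a=1/w_a$. Append on the right $k$ new sites, the *probes*, with rapidities $v_a$ and colour $\infty$. Apply crossings until the sequence of rapidities begins with $(v_k,\dots,v_1)$. Let $(J_k,\dots,J_1)$ be the first $k$ colours.

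The law of $\mathbf J=(J_1,\dots,J_k)$ does not depend on the choices made. Reordering the probes at the start changes no colour. Reordering the last $n$ sites at the end does not affect $\mathbf J$. Lemma 3 covers the route in between.

In the *standard route*, probe $k$ crosses the sites $n,\dots,1$, then probe $k-1$ does the same, and so on. A probe of rapidity $1/w$ crossing a site of rapidity $x$ and of a different colour keeps its own colour with probability

$$
1/d_x(w)\ \text{ if its colour is the larger},\qquad q/d_x(w)\ \text{ if its colour is the smaller}. \tag{5}
$$

Otherwise it trades colours with the site. Hence the probabilities $\mathbb P(\mathbf J=\mathbf j)$ are rational in $\mathbf w$, with poles only at $w_a=1/(qz_i)$. This defines them for all other $\mathbf w$, including $w_a=0$, and identities proved for generic $\mathbf w$ persist.

For thresholds $\mathbf c=(c_1,\dots,c_k)\in\mathbb Z_{\ge0}^k$, in any order, define

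$$
\varphi_{\mathbf c}(\mathbf j)=\prod_a[j_a>c_a]\prod_{a<b}q^{[j_b>c_a]},\qquad
F_{\mathbf c}(\mathbf w\mid z,\eta)=\mathbb E\,\varphi_{\mathbf c}(\mathbf J).
$$

For $k=0$ we set $F=1$. A hat denotes deletion of the $k$th entry.

**Lemma 4.**

(a) *If $(z',\eta')$ is obtained from $(z,\eta)$ by a sequence of crossings, then $\mathbb E\,F_{\mathbf c}(\mathbf w\mid z',\eta')=F_{\mathbf c}(\mathbf w\mid z,\eta)$.*

(b) $F_{\mathbf c}(\hat{\mathbf w},0\mid z,\eta)=q^{k-1}F_{\hat{\mathbf c}}(\hat{\mathbf w}\mid z,\eta)$.

(c) *If $(z^-,\eta^-)$ is the state with site $1$ deleted, then*

$$
F_{\mathbf c}(\hat{\mathbf w},1/z_1\mid z,\eta)=[\eta_1>c_k]\Big(\prod_{a<k}q^{[\eta_1>c_a]}\Big)F_{\hat{\mathbf c}}(\hat{\mathbf w}\mid z^-,\eta^-).
$$

*Proof.* (a) Compute the law of $\mathbf J$ along a route that begins with the given crossings.

For (b) and (c), note that

$$
\varphi_{\mathbf c}(\mathbf j)=[j_k>c_k]\Big(\prod_{a<k}q^{[j_k>c_a]}\Big)\varphi_{\hat{\mathbf c}}(\hat{\mathbf j}).
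$$

(b) Use the standard route. Since $d_x(0)=1$, probe $k$ changes no colour, and $J_k=\infty$.

(c) Here $v_k=z_1$, which Lemma 3 allows. Append the probes in the order $v_{k-1},\dots,v_1,v_k$. Leave the first and last sites alone, and move the probes $k-1,\dots,1$ across the sites $n,\dots,2$. The rapidities now begin with $(v_k,\dots,v_1)$, as required. So $J_k=\eta_1$, and $\hat{\mathbf J}$ is the output of $k-1$ probes sent through $(z^-,\eta^-)$. ∎

We also record the effect of one crossing on one threshold $c$. Suppose that a line of rapidity $1/w$ moves left across a site with rapidity $x$ and a fixed colour. Put $e=1$ if that colour exceeds $c$, and $e=0$ otherwise. Let $p$ and $p'$ be the probabilities that the colour of the line exceeds $c$ before and after the crossing. By (5), $p'=p/d_x(w)$ if $e=0$, and $1-p'=q(1-p)/d_x(w)$ if $e=1$. In both cases,

$$
(1-qxw)\,p'-1=q^{e}\big((1-xw)\,p-1\big). \tag{6}
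$$

## 4. The inversion formula

**Theorem 5.** *For every state $(z,\eta)$, every $\mathbf c\in\mathbb Z_{\ge0}^k$, all $n\ge f_1\ge\dots\ge f_k\ge0$ and all admissible contours,*

$$
\Big\langle F_{\mathbf c}(\mathbf w\mid z,\eta)\prod_{a=1}^k\Delta_{f_a}(w_a\mid z)\Big\rangle=\prod_{a=1}^kq^{h_{c_a}(f_a;\eta)}. \tag{7}
$$

*Proof.* We use induction on $k$.

**The case $k=1$.** Let $p_i(w)$ be the probability that the probe has colour $>c$ after crossing the sites $n,\dots,i+1$. Thus $p_n=1$ and $p_0=F_c$. With $e_i=[\eta_i>c]$, equation (6) reads

$$
d_{z_i}\,p_{i-1}=q^{e_i}p_i+\frac{1-q^{e_i}}{1-z_iw}.
$$

Applying this for $i=1,\dots,f$ gives

$$
\Delta_f\,F_c=q^{h_c(f;\eta)}\,p_f+r,
$$

where the rational function $r$ vanishes at $\infty$ and has poles only among the $1/z_i$. All poles of $r(w)/w$ lie inside the contour, and $r(w)/w=O(w^{-2})$, so its integral is zero. The function $p_f$ is holomorphic inside the contour, and $p_f(0)=1$. This proves (7) for $k=1$.

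**The inductive step.** Let $k\ge2$. The contours remain admissible under small changes of $z$, so by continuity we may assume that the $z_i$ are distinct. Integrate out $w_1,\dots,w_{k-1}$ and put

$$
H(w_k\mid z,\eta)=\oint_{\Gamma_1}\!\!\cdots\oint_{\Gamma_{k-1}}\ \prod_{a<b\le k}\frac{w_b-w_a}{w_b-qw_a}\,F_{\mathbf c}(\mathbf w\mid z,\eta)\prod_{a<k}\Delta_{f_a}(w_a\mid z)\frac{dw_a}{2\pi\mathrm i\,w_a}.
$$

By (C1) and (C2), $H$ is holomorphic on $D_k$. Let $X=\prod_{a<k}q^{h_{c_a}(f_a;\eta)}$. We claim that

$$
H(w\mid z,\eta)=X\,F_{c_k}(w\mid z,\eta)\qquad\text{for } w\in\{0,1/z_1,\dots,1/z_{f_k}\}. \tag{8}
$$

These points are the only poles of $\Delta_{f_k}(w)/w$, and they are simple. So (8) lets us replace $H$ by $XF_{c_k}$ in the last integral. The case $k=1$ then gives

$$
\oint_{\Gamma_k}H\,\Delta_{f_k}\frac{dw}{2\pi\mathrm i\,w}
=X\oint_{\Gamma_k}F_{c_k}\Delta_{f_k}\frac{dw}{2\pi\mathrm i\,w}
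=X\,q^{h_{c_k}(f_k;\eta)},
$$

which is (7). It remains to prove (8).

*At $w=0$.* The product $\prod_{a<k}\frac{w-w_a}{w-qw_a}$ equals $q^{1-k}$ and cancels the factor in Lemma 4(b). By induction, $H(0)=X$. Also $F_{c_k}(0)=1$.

*At $w=1/z_1$, when $f_k\ge1$.* The same product now equals $\prod_{a<k}d_{z_1}(w_a)^{-1}$. It turns each $\Delta_{f_a}(w_a\mid z)$ into $\Delta_{f_a-1}(w_a\mid z^-)$. Lemma 4(c) and the induction hypothesis for $(z^-,\eta^-)$ give

$$
H(1/z_1)=[\eta_1>c_k]\prod_{a<k}q^{[\eta_1>c_a]+h_{c_a}(f_a-1;\,\eta^-)}=[\eta_1>c_k]\,X.
$$

Also $F_{c_k}(1/z_1)=[\eta_1>c_k]$, by Lemma 4(c) with one probe.

*At $w=1/z_i$, for $1<i\le f_k$.* Bring $z_i$ to the first position by crossings at $i-1,\dots,1$, obtaining a random state $(z',\eta')$. Every $f_a$ is at least $i$, so these crossings change neither $X$ nor any $\Delta_{f_a}$. By Lemma 4(a) and the previous case,

$$
H(1/z_i\mid z,\eta)=\mathbb E\,H(1/z'_1\mid z',\eta')=X\,\mathbb E\,F_{c_k}(1/z'_1\mid z',\eta')=X\,F_{c_k}(1/z_i\mid z,\eta).\qquad∎
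$$

Taking expectations in (7) and using Lemma 4(a) gives the following.

**Corollary 6.** *Let $(z,\eta)$ be obtained by a sequence of crossings from an arbitrary state $(\zeta,\xi)$. With $\mathbf c$, the $f_a$ and the contours as in Theorem 5,*

$$
\mathbb E\prod_aq^{h_{c_a}(f_a;\eta)}=\Big\langle F_{\mathbf c}(\mathbf w\mid\zeta,\xi)\prod_a\Delta_{f_a}(w_a\mid z)\Big\rangle.
$$

## 5. Monotone colourings and the proof of Theorem 1

Write $\pi\mathbf c=(c_{\pi^{-1}(1)},\dots,c_{\pi^{-1}(k)})$.

**Lemma 7.** *If $\xi$ and $\mathbf c$ are weakly increasing, then*

$$
F_{\pi\mathbf c}(\mathbf w\mid\zeta,\xi)=q^{\binom k2-\ell(\pi)}\,T_\pi\prod_a\Delta_{l(c_a)}(w_a\mid\zeta)^{-1}.
$$

*Proof.* **The case $\pi=\mathrm{id}$.** Use the standard route. Probe $k$ first meets only colours $>c_k$. It then meets the sites $l(c_k),\dots,1$, whose colours are $\le c_k$. So $J_k>c_k$ exactly when it keeps its colour at all of these last sites. By (5), this has probability $\Delta_{l(c_k)}(w_k\mid\zeta)^{-1}$.

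On this event the first $l(c_k)$ sites are unchanged, and the others still have colours $>c_k\ge c_{k-1}$. The same argument therefore applies to probe $k-1$, and so on. Finally, if $J_a>c_a$ for all $a$, then $\varphi_{\mathbf c}(\mathbf J)=q^{\binom k2}$.

**General $\pi$.** If $\ell(\sigma_i\pi)>\ell(\pi)$, then $\pi^{-1}(i)<\pi^{-1}(i+1)$, so $(\pi\mathbf c)_i\le(\pi\mathbf c)_{i+1}$. By induction on $\ell(\pi)$, it suffices to show that

$$
T_iF_{\mathbf c}=q\,F_{\sigma_i\mathbf c}\qquad\text{for every $\mathbf c$ with } c_i\le c_{i+1}. \tag{9}
$$

Swapping $w_i$ and $w_{i+1}$ in the definition of $\mathbf J$ amounts to one more crossing at the end. It acts on the neighbouring sites $(v_{i+1},J_{i+1})$ and $(v_i,J_i)$, and

$$
\theta(v_{i+1},v_i)=\frac{w_{i+1}-w_i}{w_{i+1}-qw_i}.
$$

This is the reciprocal of the coefficient in $T_i$. Hence $T_iF_{\mathbf c}=\mathbb E\,(S\varphi_{\mathbf c})(\mathbf J)$, where

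$$
(S\varphi)(\mathbf j)=q\,\varphi(\mathbf j)+q^{[j_{i+1}>j_i]}\big(\varphi(\sigma_i\mathbf j)-\varphi(\mathbf j)\big).
$$

We check that $S\varphi_{\mathbf c}=q\varphi_{\sigma_i\mathbf c}$. Put $c=c_i\le c'=c_{i+1}$. Up to a common factor symmetric in $j_i,j_{i+1}$, the functions $\varphi_{\mathbf c}$ and $\varphi_{\sigma_i\mathbf c}$ are

$$
\psi=q\,[j_i>c]\,[j_{i+1}>c'],\qquad \psi'=[j_i>c']\,[j_{i+1}>c]\,q^{[j_{i+1}>c']}.
$$

Both $S\psi$ and $\psi'$ vanish outside the following three cases.

| case | $\psi(\mathbf j)$ | $\psi(\sigma_i\mathbf j)$ | $S\psi(\mathbf j)$ | $\psi'(\mathbf j)$ |
|---|---|---|---|---|
| $j_i,\,j_{i+1}>c'$ | $q$ | $q$ | $q^2$ | $q$ |
| $c<j_i\le c'<j_{i+1}$ | $q$ | $0$ | $0$ | $0$ |
| $c<j_{i+1}\le c'<j_i$ | $0$ | $q$ | $q$ | $1$ |

So $S\psi=q\psi'$, which proves (9). ∎

**Proof of Theorem 1.** Apply Corollary 6 to the thresholds $\pi\mathbf c$ and substitute Lemma 7. ∎

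## 6. Proof of Theorem 2

Only the first $N$ rows and $M$ columns matter, so there are finitely many configurations.

**Step 1: the integral depends polynomially on the $g_j$.** Let $I(g)$ be the right side of (4) for arbitrary functions $g_1,\dots,g_M$ holomorphic on all the $D_a$. By Lemma 7, the factor $T_\pi(\cdots)$ has poles only at $w_a=1/(qu_i)$.

Integrate in the order $w_k,\dots,w_1$. By (C1) and (C2), the only possible poles in $w_k\in D_k$ are a simple pole at $0$ and poles at the $1/u_i$. Taking residues there turns the factors $(w_k-w_a)/(w_k-qw_a)$ into functions with poles only at $w_a=1/(qu_i)$, which lie outside $D_a$. The same therefore holds for each later variable.

Thus $I(g)$ is a polynomial in finitely many Taylor coefficients of the $g_j$ at $0$ and at the $1/u_i$. This polynomial does not depend on the contours.

**Step 2: blocks of columns.** Consider the model of Theorem 1 on a rectangle with the same $N$ rows. Replace column $j$ by a block of $K_j$ columns with generic rapidities $t_{j,1},\dots,t_{j,K_j}$, from left to right. All columns enter with colour $0$. Place the observation points at the corresponding block boundaries, and take an up-left path through them. Put $g_j=\prod_r d_{t_{j,r}}^{-1}$.

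The initial state lists all the columns and then the rows. So the argument of $T_\pi$ in (2) is the argument in (4) multiplied by $\prod_a\prod_{j\le M}g_j(w_a)$. This factor is symmetric and commutes with $T_\pi$. Moreover,

$$
\Delta_{f_a}(w_a\mid z)=\prod_{i<\beta_a}d_{u_i}(w_a)\prod_{j>\alpha_a}g_j(w_a)^{-1}.
$$

Hence Theorem 1 says that the $q$-moment of the block model equals $I(g)$.

By Step 1, both sides are rational in the $t_{j,r}$ and regular when $qt_{j,r}\ne u_i$ for all $i,j,r$. We may therefore specialize to $t_{j,r}=q^{r-1}t_j$ with $t_j$ generic. Define $s_j$ and $y_j$ by

$$
s_j=q^{-K_j/2},\qquad t_j=s_jy_j.
$$

Then $g_j(w)=(1-t_jw)/(1-q^{K_j}t_jw)$, which is the function in Theorem 2.

**Step 3: a block is a higher spin column.** Let a row of rapidity $u$ enter a block with rapidities $t,qt,\dots,q^{K-1}t$. Fix its incoming colour $A$ and the colours entering the block from below, and let $m_c$ of the latter exceed $c$. Let $B$ be the outgoing colour of the row. Equation (6), with $w=1/u$, telescopes along the block:

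$$
(1-q^Kt/u)\,\mathbb P(B>c)-1=q^{m_c}\big((1-t/u)\,[A>c]-1\big).
$$

For $q^K=s^{-2}$ and $t=sy$, this is exactly (3).

In particular, the law of $B$ depends on the colours entering from below only through their multiset. The outgoing multiset is determined by conservation of colours. So recording only the multiset of positive colours in each block gives the higher spin model, with the same heights. This proves (4) for $s_j=q^{-K_j/2}$ and generic $y_j$.

**Step 4: continuation.** The left side of (4) is rational in the $s_j,y_j$ by (3), and the right side is rational by Step 1. They agree for generic $y_j$ whenever every $s_j$ lies in the infinite set $\{q^{-K/2}:K\ge1\}$. So they agree as rational functions. Both are regular when $s_j,y_j\ne0$ and $s_ju_i\ne y_j$, which the hypotheses guarantee. ∎
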